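\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\cnt}{\mathcal{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\tlie}{\mathfrak{t}}
\newcommand{\tildeJ}{\widetilde{J}}
\newcommand{\scal}[2]{\langle #1\,|\,#2\rangle}

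\title[The spectrum of a random geometric graph: a short proof]
{One-sided estimates and the spectrum of a random geometric graph:
a short proof of M\'eliot's limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $N$ independent uniform points on a compact Lie group, and join those at
distance at most $L$. We give short proofs of the two limit theorems of
M\'eliot for this graph.
\begin{enumerate}
\item For fixed $L$ (Gaussian regime), the spectrum divided by $N$ converges
almost surely in $\ell^2$ to a sequence of alternating sums of Bessel
functions.
\item For bounded mean degree (Poissonian regime), the graph converges locally
to the Poisson Boolean model, and its spectral measure converges together with
all its moments.
\end{enumerate}
In each regime we prove only a lower bound, and conservation of mass turns it
into a limit. Neither the Koltchinskii--Gin\'e theorem, nor convergence of
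point processes, nor the spectral theory of infinite graphs is assumed. The
second result is obtained on every closed Riemannian manifold, with almost sure
convergence of the spectral measure.
\end{abstract}
\maketitle

\hrule
\tableofcontents
\hrule
\bigskip

\section{Random geometric graphs and their two limits}\label{sec:intro}

\subsection{Spectra and local limits of graphs}
The \emph{spectral measure} of a graph with $N$ vertices puts a mass $\frac1N$
on each eigenvalue of its adjacency matrix. This is the right object for sparse
graphs. For dense graphs one follows the eigenvalues individually. If $K$ is a
symmetric matrix or a compact self-adjoint operator, we write
$c_1(K)\geq c_2(K)\geq\cdots$ for its positive eigenvalues, repeated according
to multiplicity and completed by zeroes. We set $c_{-k}(K)=-c_k(-K)$, and we
call $(c_k(K))_{k\neq0}$ the \emph{arrangement} of the eigenvalues.

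For a locally finite graph $\Gamma$ and a vertex $v$, let $\pi_n(\Gamma,v)$ be
the subgraph induced on the vertices at graph distance at most $n$ from $v$. It
is rooted at $v$ and considered up to isomorphism. Random rooted graphs
$(\Gamma_N,r_N)$ converge to $(\Gamma,r)$ in the \emph{local
Benjamini--Schramm sense} \cite{BS01} if
\[
\proba[\pi_n(\Gamma_N,r_N)=\gamma]\longrightarrow\proba[\pi_n(\Gamma,r)=\gamma]
\]
for every $n\geq1$ and every finite rooted graph $\gamma$.

\subsection{The geometric setting}
Let $X$ be a compact connected Riemannian manifold without boundary, with
dimension $D\geq1$, geodesic distance $d$ and normalised volume
$m=\vol/\vol(X)$. Let $v_1,v_2,\ldots$ be independent points with law $m$. The
graph $\Gamma(N,L)$ has vertex set $\{1,\ldots,N\}$, two vertices $i\neq j$
being adjacent when $d(v_i,v_j)\leq L$. Its adjacency matrix is $A(N,L)$.

In the Gaussian regime, $X=G$ is a compact, simple and simply connected Lie
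group, with the bi-invariant metric given by
$\scal{Y}{Y'}=-\tr(\ad\,Y\circ\ad\,Y')$ on its Lie algebra $\glie$. We fix a
maximal torus $T$, with dimension $r$, Lie algebra $\tlie$ and Weyl group $W$.
The sign of $w\in W$ is $\varepsilon(w)$, and the kernel of $\exp:\tlie\to T$
is $2\pi\tlie_\Z$. Weights are viewed as vectors $\omega\in\tlie$, through the
characters $\exp Y\mapsto\E^{\I\scal{\omega}{Y}}$. We denote by $\rho$ the
half-sum of the positive roots, and by $d_\lambda$ and $\ch^\lambda$ the
dimension and the character of the irreducible representation with highest
weight $\lambda$. Finally,
\[
\tildeJ(x)=\|x\|^{-r/2}\,J_{r/2}(\|x\|),\qquad x\in\tlie,
\]
where $J_{r/2}$ is the Bessel function of the first kind, and the value at $0$
is defined by continuity.

\subsection{Main results}
The two following statements are the main results of M\'eliot's paper
\cite{Mel19}, which we quote with the numbering of the arXiv version.

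\begin{theorem}[Gaussian regime]\label{thm:gauss}
Let $X=G$ be as above, and fix $0<L<\sqrt2\,\pi$. For a dominant weight
$\lambda$, put
\begin{equation}\label{eq:bessel}
c_\lambda=\frac{1}{d_\lambda\,\vol(\tlie/\tlie_\Z)}
\left(\frac{L}{\sqrt{2\pi}}\right)^{\!r}
\sum_{w\in W}\varepsilon(w)\,\tildeJ\big(L(\lambda+\rho-w\rho)\big).
\end{equation}
Let $(c_k)_{k\neq0}$ be the arrangement of these numbers, each $c_\lambda$
being repeated $(d_\lambda)^2$ times. Then, almost surely,
\[
\sum_{k\neq0}\left(\frac{c_k(A(N,L))}{N}-c_k\right)^{\!2}\longrightarrow0 .
\]
\end{theorem}

For the Poissonian regime, $X$ is arbitrary. We fix $\ell>0$ and set
\[
L_N=\left(\frac{\ell}{N}\right)^{1/D},\qquad\tau=\frac{\ell}{\vol(X)} .
\]
Let $\nu_N$ be the spectral measure of $\Gamma_N=\Gamma(N,L_N)$, and
$\mu_N=\esper[\nu_N]$. The limiting graph $\Gamma_\infty$ is obtained by adding
the point $0$ to a Poisson process of intensity $\tau$ in $\R^D$, joining the
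points at distance at most $1$, and keeping the component of $0$.

\begin{theorem}[Poissonian regime]\label{thm:poisson}\leavevmode
\begin{enumerate}
\item The graph $\Gamma_N$, rooted at a uniform vertex, converges in the local
Benjamini--Schramm sense to $(\Gamma_\infty,0)$.
\item There is a probability measure $\mu$, which depends only on $D$ and
$\tau$, such that $\mu_N\to\mu$ weakly, and $\nu_N\to\mu$ weakly almost surely.
\item The measure $\mu$ is determined by its moments. Its $s$-th moment $M_s$
is the expected number of closed walks of length $s$ from $0$ in
$\Gamma_\infty$, and $\int x^s\,\nu_N(dx)\to M_s$ in $\leb^p$ for all $s\geq1$
and $1\leq p<\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:gauss} is \cite[Corollary 2.7 and Theorem 3.1]{Mel19}, where
$L<\pi$. Theorem \ref{thm:poisson} contains \cite[Theorems 4.6 and 4.20,
Proposition 4.21]{Mel19}. There $X$ is a symmetric space, $\nu_N$ converges in
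probability, and $p=2$. We do not revisit the other contents of that paper: the
abstract convergence criterion mentioned below, the formulas in rank one, and
the study of the moments $M_s$ by representation theory.

\subsection{Earlier proofs and outline of the paper}\leavevmode
\medskip

\paragraph{\textbf{Gaussian regime}}
In \cite{Mel19}, the convergence is quoted from Koltchinskii and Gin\'e
\cite{KG00}. Their proof approximates the kernel by kernels of finite rank, and
controls the errors with the Hoffman--Wielandt inequality; see also
\cite{AB15}. A second proof establishes the convergence of the traces of all
powers, and then recovers the eigenvalues from their power sums
\cite{Bor08,BCLSV12}. The short argument by reproducing kernels \cite{RBD10}
requires a positive definite kernel, which the indicator of a ball is not.

We use no approximation, no perturbation inequality, and no trace except that of
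the square. Sampled eigenfunctions, which already appear in \cite{KG00}, serve
as test vectors and bound each $|c_k|$ from below. Since the sum of the squares
has the correct limit, all these bounds are sharp. We have not seen this
argument elsewhere. The evaluation \eqref{eq:bessel} of the limit is M\'eliot's
computation, which was already short. We include it for completeness, and add
only a justification of the passage from $T$ to $\tlie$ that does not use the
classification.
\medskip

\paragraph{\textbf{Poissonian regime}}
The proof in \cite{Mel19} has four steps. The local limit comes from a general
criterion for Lipschitz convergent spaces carrying point processes, proved by a
discretisation and five lemmas. The mean spectral measure is handled by the
continuity theorem for unimodular graphs \cite{Bor16}. The fluctuations require
a second local limit, with two roots. The moments require two further counts of
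walks.

The closest alternative for the local limit is the method of Penrose and Yukich
\cite{PY03,PY13}. One shows that the rescaled sample near a point approaches a
Poisson process, checks that the functional of interest is continuous, and
repeats the argument with two points. The paper \cite{PY13} treats submanifolds
with the extrinsic distance, and \cite{HHM23} follows a similar route for a
large class of Euclidean graphs. For the geodesic distance, comparisons with
Euclidean patches are made in \cite{ALL21,LM21,DGM26}. These works all have
wider or different aims. The closest alternative for the spectrum is Bordenave's
proof on the flat cube \cite{Bor08}, which already gives almost sure
convergence. It expands the traces over surjections, and bounds a fourth moment
by a case analysis on quadruples of circuits.

Here the local limit is Fatou's lemma applied to one exact formula. That formula
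is the usual conditioning on the number of points, rescaled as in the subgraph
counts of \cite[Chapter 3]{Pen03}. It needs no coupling and no topology on
configurations. The spectral statements then follow from two uses of Cauchy's
interlacing theorem, without any enumeration of walks.
\begin{itemize}
\item Deleting the vertices of large degree, a standard truncation for sparse
graphs, bounds all the moments at once.
\item Deleting one vertex gives concentration, so that a second root is not
needed. This argument is that of Guntuboyina and Leeb \cite{GL09}, and it was
applied to Euclidean matrices in \cite{Bor13}.
\end{itemize}
Each of these tools is classical; the simplification lies in how they are
combined.
\medskip

Section \ref{sec:tools} states the three lemmas shared by the two proofs.
Sections \ref{sec:gauss} and \ref{sec:poisson} prove Theorems \ref{thm:gauss}
and \ref{thm:poisson}, independently of each other. The standard geometric facts
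that they use are checked in the appendix (Section \ref{sec:appendix}).

\section{Ingredients from linear algebra and probability}\label{sec:tools}

The first lemma is the reason why lower bounds are enough.

\begin{lemma}[Scheff\'e]\label{lem:scheffe}
Let $a_i(N)$ and $a_i$ be non-negative numbers, with $i$ in a countable set.
Suppose that $\liminf_Na_i(N)\geq a_i$ for every $i$, and that
$\sum_ia_i(N)\to\sum_ia_i<\infty$. Then $\sum_i|a_i(N)-a_i|\to0$.
\end{lemma}

\begin{proof}
The last sum equals $\sum_i(a_i(N)-a_i)+2\sum_i(a_i-a_i(N))_+$. The first term
tends to $0$ by hypothesis, and the second by dominated convergence.
\end{proof}

For a real symmetric matrix $A$, let $\cnt(A,t)$ be the number of its
eigenvalues in $(t,+\infty)$. By the \emph{min-max principle}, this is the
largest dimension of a subspace on which the quadratic form of $A-t$ is positive
definite.

\begin{lemma}[Cauchy]\label{lem:cauchy}
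If $A'$ is obtained from $A$ by deleting $q$ rows and the corresponding columns,
then $\cnt(A',t)\leq\cnt(A,t)\leq\cnt(A',t)+q$.
\end{lemma}

\begin{proof}
The form of $A'-t$ is the restriction of the form of $A-t$ to a subspace of
codimension $q$, and intersecting with this subspace lowers dimensions by at
most $q$.
\end{proof}

\begin{lemma}[McDiarmid]\label{lem:mcdiarmid}
Let $Y_N$ be a measurable function of $(v_1,\ldots,v_N)$ which varies by at most
$C/N$ when one argument is changed. Then $Y_N-\esper[Y_N]\to0$ almost surely.
\end{lemma}

\begin{proof}
The bounded differences inequality \cite[Lemma 1.2]{McD89} states that
$\proba[|Y_N-\esper[Y_N]|\geq\eta]\leq2\,\E^{-2N\eta^2/C^2}$ for all $\eta>0$.
Apply the Borel--Cantelli lemma.
\end{proof}

\section{Limit of the spectrum in the Gaussian regime}\label{sec:gauss}

\subsection{Sampling the eigenfunctions}
Let $h$ be a bounded measurable real symmetric function on $X^2$. We denote by
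$K$ the Hilbert--Schmidt operator with kernel $h$ on $\leb^2(X,m)$, and we set
$K_N=\frac1N\big(1_{i\neq j}\,h(v_i,v_j)\big)_{1\leq i,j\leq N}$.

\begin{proposition}[Koltchinskii--Gin\'e, bounded kernels]\label{prop:kernel}
Almost surely,
\[
\sum_{k\neq0}\big(c_k(K_N)-c_k(K)\big)^2\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
For any bounded measurable $f$, Lemma \ref{lem:mcdiarmid} with $C=4\sup|f|$
gives
\begin{equation}\label{eq:lln}
\frac1{N^2}\sum_{i\neq j}f(v_i,v_j)\longrightarrow\iint f\,dm\,dm
\qquad\text{almost surely}.
\end{equation}
Write $c_k=c_k(K)$, and fix $k\geq1$ with $c_k>0$. Let $\phi_1,\ldots,\phi_k$ be
real orthonormal eigenfunctions for $c_1,\ldots,c_k$. They are bounded, because
$\phi_a=K\phi_a/c_a$. Consider the vectors
$u_a=N^{-1/2}(\phi_a(v_i))_{1\leq i\leq N}$. By the law of large numbers and by
\eqref{eq:lln} with $f(x,y)=\phi_a(x)\,h(x,y)\,\phi_b(y)$, almost surely
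\[
\scal{u_a}{u_b}\to\delta_{ab},\qquad\scal{u_a}{K_Nu_b}\to c_a\,\delta_{ab}.
\]
If $0<t<c_k$, the $k\times k$ matrix $(\scal{u_a}{(K_N-t)u_b})_{a,b}$ is
therefore positive definite for $N$ large. The $u_a$'s are then linearly
independent, and $c_k(K_N)>t$ by the min-max principle. The same argument
applies to $-h$. Hence, almost surely,
\[
\liminf_{N\to\infty}\,c_k(K_N)^2\geq(c_k)^2\qquad\text{for all }k\neq0,
\]
the case $c_k=0$ being trivial. On the other hand, \eqref{eq:lln} with $f=h^2$
reads
\[
\sum_{k\neq0}c_k(K_N)^2=\frac1{N^2}\sum_{i\neq j}h(v_i,v_j)^2
\longrightarrow\iint h^2\,dm\,dm=\sum_{k\neq0}(c_k)^2 .
\]
By Lemma \ref{lem:scheffe}, $\sum_k|c_k(K_N)^2-(c_k)^2|\to0$. This ends the
proof, since $(x-y)^2\leq|x^2-y^2|$ whenever $xy\geq0$.
\end{proof}

\subsection{The eigenvalues of the limiting operator}
We now take $X=G$ and $h(x,y)=1_{d(x,y)\leq L}$, so that $K_N=A(N,L)/N$, and we
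follow \cite[Sections 2 and 3]{Mel19}. The Peter--Weyl theorem and Weyl's two
formulas can be found in \cite[Chapters 4, 17 and 22]{Bum13}.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By Proposition \ref{prop:kernel}, it remains to diagonalise $K$. Let $B$ be the
closed ball of radius $L$ around the neutral element $e$; then
$(Kf)(g)=\int_Bf(gu)\,m(du)$. Let $U^\lambda$ be the irreducible representation
with highest weight $\lambda$. As $B$ is invariant by conjugation, Schur's lemma
shows that $\int_BU^\lambda\,dm$ is a scalar, namely
\[
c_\lambda=\frac1{d_\lambda}\int_B\ch^\lambda\,dm .
\]
So $K$ multiplies the $(d_\lambda)^2$ matrix coefficients of $U^\lambda$ by
$c_\lambda$. By the Peter--Weyl theorem, these coefficients form an orthogonal
basis of $\leb^2(G)$ when $\lambda$ varies.

Put $\Delta_\omega(Y)=\sum_{w\in W}\varepsilon(w)\,\E^{\I\scal{w\omega}{Y}}$.
Weyl's formulas are, for a class function $f$,
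\[
\ch^\lambda(\exp Y)\,\Delta_\rho(Y)=\Delta_{\lambda+\rho}(Y),\qquad
\int_Gf\,dm=\int_{\tlie/2\pi\tlie_\Z}
\frac{f(\exp Y)\,|\Delta_\rho(Y)|^2}{|W|\,\vol(T)}\,dY .
\]
Since $L<\sqrt2\,\pi$, the exponential is a bijection from
$\{Y\in\tlie:\|Y\|\leq L\}$ to $B\cap T$ (Section \ref{subsec:torus}). Thus
\begin{align*}
c_\lambda&=\frac1{d_\lambda\,|W|\,\vol(T)}\int_{\|Y\|\leq L}
\Delta_{\lambda+\rho}(Y)\,\overline{\Delta_\rho(Y)}\,dY\\
&=\frac1{d_\lambda\,\vol(T)}\sum_{w\in W}\varepsilon(w)
\int_{\|Y\|\leq L}\E^{\I\scal{\lambda+\rho-w\rho}{Y}}\,dY,
\end{align*}
because the $|W|$ terms of $\Delta_{\lambda+\rho}$ contribute equally, the ball
being $W$-invariant. The Fourier transform of this ball at $\xi$ is
$(2\pi)^{r/2}L^r\,\tildeJ(L\xi)$, and
$\vol(T)=(2\pi)^r\,\vol(\tlie/\tlie_\Z)$. We obtain \eqref{eq:bessel}.
\end{proof}

\section{Limits of the graph and of its spectrum in the Poissonian regime}
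\label{sec:poisson}

The vertices are exchangeable, so we may root $\Gamma_N$ at the vertex $1$. We
write $A_N=A(N,L_N)$, and $\nu(f)$ for the integral of a function $f$ against a
measure $\nu$. Balls are closed.

\subsection{The local limit}
Fix $n\geq1$ and $o\in X$, and identify the tangent space at $o$ isometrically
with $\R^D$. Let $B\subset\R^D$ be the ball with center $0$ and radius $n$. For
$N$ large, the map $e_N(x)=\exp_o(L_Nx)$ is a diffeomorphism from $B$ to the
ball $B^X(o,nL_N)$. We need two properties of these normal coordinates (Section
\ref{subsec:normal}):
\begin{itemize}
\item[(a)] the measure $m$ becomes $\frac{\tau}{N}\,\theta_N(x)\,dx$, with
$\theta_N\to1$ uniformly on $B$;
\item[(b)] $d(e_N(x),e_N(y))/L_N\to\|x-y\|$ for all $x,y\in B$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:poisson}, (1)]
For $x=(x_1,\ldots,x_k)\in B^k$ and $x_0=0$, consider the graph on
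$\{0,\ldots,k\}$ in which $i\neq j$ are adjacent when
$d(e_N(x_i),e_N(x_j))\leq L_N$. Let $\gamma_N(x)$ be its image by
$\pi_n(\cdot,0)$. Define $\gamma_\infty(x)$ in the same way, with the condition
$\|x_i-x_j\|\leq1$. For almost every $x$, none of the distances $\|x_i-x_j\|$
equals $1$, and then (b) shows that $\gamma_N(x)=\gamma_\infty(x)$ for $N$
large.

Given $v_1=o$, the graph $\pi_n(\Gamma_N,1)$ depends only on the points that
fall in $B^X(o,nL_N)$. By (a), the mass $p_N$ of this ball satisfies
$Np_N\to\tau\,\vol(B)$. Splitting according to the number $k$ of points
$v_2,\ldots,v_N$ in the ball, we get
\begin{multline*}
\proba[\pi_n(\Gamma_N,1)=\gamma\mid v_1=o]\\
=\sum_{k=0}^{N-1}\binom{N-1}{k}\left(\frac\tau N\right)^{\!k}(1-p_N)^{N-1-k}
\int_{B^k}1_{\gamma_N(x)=\gamma}\,\prod_{i=1}^k\theta_N(x_i)\,dx .
\end{multline*}
By Fatou's lemma, the lower limit of this expression is at least
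\[
\sum_{k=0}^\infty\frac{\tau^k}{k!}\,\E^{-\tau\,\vol(B)}
\int_{B^k}1_{\gamma_\infty(x)=\gamma}\,dx
=\proba[\pi_n(\Gamma_\infty,0)=\gamma],
\]
the equality being the definition of a Poisson process on $B$. Integrating over
$o$ and using Fatou's lemma again,
\[
\liminf_{N\to\infty}\,\proba[\pi_n(\Gamma_N,1)=\gamma]
\geq\proba[\pi_n(\Gamma_\infty,0)=\gamma].
\]
The laws of $\pi_n(\Gamma_N,1)$ and $\pi_n(\Gamma_\infty,0)$ both have mass $1$
on the countable set of finite rooted graphs, so Lemma \ref{lem:scheffe} gives
the convergence.
\end{proof}

\begin{remark}
The obstacle stressed in \cite{Mel19} is that a chart does not send a geometric
graph to a geometric graph. It disappears here because the configuration $x$ is
fixed before $N$ goes to infinity. Only finitely many strict inequalities have
to be preserved, and no uniformity in $x$ is required.
\end{remark}

\subsection{Deleting the vertices of large degree}
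The following bound provides all the tightness and uniform integrability that we
shall need.

\begin{lemma}\label{lem:tail}
We have $\sup_N\mu_N(\E^{|x|})<\infty$.
\end{lemma}

\begin{proof}
Fix $t\geq0$, and delete from $\Gamma_N$ the $q$ vertices with degree larger
than $t$. The remaining graph has degrees at most $t$, hence eigenvalues in
$[-t,t]$. By Lemma \ref{lem:cauchy}, $\cnt(A_N,t)\leq q$ and
$\cnt(-A_N,t)\leq q$. Dividing by $N$ and taking expectations,
\[
\mu_N(\{|x|>t\})\leq2\,\proba[\deg(1)>t].
\]
Given $v_1$, the degree of $1$ is binomial with parameters $N-1$ and
$m(B^X(v_1,L_N))\leq\kappa/N$, where $\kappa$ depends only on $X$ and $\ell$
(Section \ref{subsec:normal}). Integrating against $\E^t\,dt$, we conclude that
\[
\mu_N(\E^{|x|})\leq2\,\esper\big[\E^{\deg(1)}\big]
\leq2\left(1+\frac{(\E-1)\kappa}{N}\right)^{\!N-1}\leq2\,\E^{(\E-1)\kappa}.
\qedhere
\]
\end{proof}

\subsection{Convergence of the spectral measures and of their moments}

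\begin{proof}[Proof of Theorem \ref{thm:poisson}, (2) and (3)]
\emph{The mean measure.} Let $Z_{s,N}=(A_N^s)_{11}$ be the number of closed
walks of length $s$ from the root. By exchangeability,
$\esper[Z_{s,N}]=\mu_N(x^s)$. As $Z_{s,N}$ is a function of
$\pi_s(\Gamma_N,1)$, it converges in law to the corresponding number $Z_s$ for
$(\Gamma_\infty,0)$. Moreover,
\[
(Z_{s,N})^2\leq\sum_{j=1}^N\big((A_N^s)_{1j}\big)^2=Z_{2s,N},
\]
so $(Z_{s,N})_N$ is bounded in $\leb^2$ by Lemma \ref{lem:tail}. Therefore,
$\mu_N(x^s)\to\esper[Z_s]=M_s<\infty$. By Lemma \ref{lem:tail} again, the
sequence $(\mu_N)$ is tight, and any limit point $\mu$ has moments $M_s$ and
satisfies $\mu(\E^{|x|})<\infty$. A probability measure with this last property
is determined by its moments \cite[Theorem 30.1]{Bil95}. Thus the limit point is
unique, it depends only on $D$ and $\tau$, and $\mu_N\to\mu$.
\medskip

\emph{The random measure.} Let $A'$ be the matrix $A_N$ without its $i$-th row
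and column. It does not depend on $v_i$, and
$\cnt(A_N,t)-\cnt(A',t)\in\{0,1\}$ by Lemma \ref{lem:cauchy}. Hence, moving
$v_i$ changes $\nu_N((t,\infty))=\cnt(A_N,t)/N$ by at most $1/N$. By Lemma
\ref{lem:mcdiarmid}, $\nu_N((t,\infty))-\mu_N((t,\infty))\to0$ almost surely.
Letting $t$ run over a countable dense set of points which are not atoms of
$\mu$, we see that $\nu_N\to\mu$ weakly almost surely.
\medskip

\emph{The random moments.} For $R>0$, put $f_R(x)=\max(-R,\min(x^s,R))$, so that
$|x^s-f_R(x)|\leq x^{2s}/R$. By Jensen's inequality,
\[
\|\nu_N(x^s)-M_s\|_{\leb^p}\leq\|\nu_N(f_R)-\mu(f_R)\|_{\leb^p}
+\frac{\mu_N(|x|^{2sp})^{1/p}+M_{2s}}{R}.
\]
The first term tends to $0$ by bounded convergence, since $f_R$ is continuous
and bounded. The second is $O(1/R)$ uniformly in $N$, by Lemma \ref{lem:tail}.
We let $N$ and then $R$ go to infinity.
\end{proof}

\begin{remark}
In \cite{Mel19}, $\mu$ is constructed as the expected spectral measure at the
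root of the self-adjoint adjacency operator of $\Gamma_\infty$. That measure has
moments $\esper[Z_s]$, so it is the one obtained here.
\end{remark}

\section{Appendix: Geometry of the exponential map}\label{sec:appendix}

\subsection{Balls in a maximal torus}\label{subsec:torus}
The geodesics of $G$ through $e$ are the one-parameter subgroups, so
$d(e,g)=\min\{\|Y\|:Y\in\glie,\ \exp Y=g\}$. When $g\in T$, the minimum is
attained in $\tlie$. Indeed, a minimiser is conjugate to some $Y'\in\tlie$, and
two conjugate elements of $T$ lie in the same $W$-orbit, so $g=\exp(wY')$ for
some $w\in W$. Thus $\exp$ maps $\{Y\in\tlie:\|Y\|\leq L\}$ onto
$\{g\in T:d(e,g)\leq L\}$.

If $Y\neq0$ and $\exp Y=e$, then $\ad\,Y$ is a non-zero real skew-symmetric
operator whose exponential is the identity. It has two eigenvalues
$\pm2\pi\I j$ with $j\geq1$ an integer, whence
$\|Y\|^2=-\tr((\ad\,Y)^2)\geq8\pi^2$. The previous map is therefore injective as
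soon as $2L<2\sqrt2\,\pi$.

\subsection{Normal coordinates}\label{subsec:normal}
In the chart $\exp_o$, the metric tensor is continuous and equal to the identity
at $0$. The density of the volume is thus continuous and equal to $1$ at $0$,
and (a) follows from $(L_N)^D/\vol(X)=\tau/N$.

For the same reason, the Riemannian and Euclidean lengths of the curves drawn in
the coordinate ball of radius $2nL_N$ have a ratio which tends uniformly to $1$.
This ball contains the segment from $L_Nx$ to $L_Ny$. It also contains any
minimising geodesic from $e_N(x)$ to $e_N(y)$: such a geodesic has length at
most $2nL_N$, so each of its points is within $nL_N$ of an endpoint. These two
curves give the upper and the lower bound in (b).

Finally, $B^X(o,L_N)$ is the image by $\exp_o$ of the Euclidean ball of radius
$L_N\leq L_1$. By compactness, the Jacobian of $\exp_o$ at $y$ is bounded for
$o\in X$ and $\|y\|\leq L_1$. Hence $m(B^X(o,L_N))\leq\kappa/N$, with a constant
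$\kappa$ independent of $o$ and $N$.

\end{document}
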